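# Exact Aggregation Diagram of Phase Elements on the Unit Circle under a Switching Rotating Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orientation of reflective flakes in a two-dimensional wave flow has been modeled by $d\alpha/dt=\cos(\omega_1t)\sin2(\alpha-\omega_2t)$. Simulations by Arai, Itano and Sugihara-Seki show complete aggregation in wedge-shaped regions that appear to issue from the saddle-node point $(\omega_1,\omega_2)=(0,1)$. We determine the geometry of these regions at all frequencies. An identity for the slope of a tongue edge shows that every edge is strictly monotone, both in frequency and in field amplitude. Consequently, a ray $\omega_2=k\omega_1$ with $k>1/2$ contains exactly $\lceil k-1/2\rceil$ aggregation windows. All tongues end at the origin. The saddle-node point is an accumulation point of tongues, and along a line of slope $\kappa$ through it the aggregating fraction tends to $(2/\pi)\arctan e^{-\pi\kappa}$. At every edge, the mean aggregation degree has critical exponent $1/2$. Finally, for a continuum of elements with mean-field coupling $K$, we obtain the global threshold $K=-2\mu$, where $\mu$ is the Floquet exponent without coupling.

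## 1. Introduction

Thin reflective flakes make a flow visible where they share a common orientation, so it is important to know which strain histories align them. Arai, Itano and Sugihara-Seki [1] reduced this question to the motion of phase elements on the unit circle. In their model, the strain oscillates with frequency $\omega_1$ while its axis rotates with frequency $\omega_2$. Their simulations show contiguous wedges of complete aggregation radiating from $(0,1)$, with a power-law-like loss of order at the boundaries. They treated the ray $\omega_1=2\omega_2$ by high-frequency averaging and located a transition numerically at $\omega_1=\omega_2\approx1.164$. They also conjectured that this critical point moves to $(0,1)$ as $\omega_2/\omega_1\to\infty$.

Orientation equations of this type are projections of linear systems [2,3], and the linear system that arises here has been studied under two other names. As a Dirac operator with cosine potential, it has all even spectral gaps closed and all odd gaps open, by a theorem of Djakov and Mityagin [4]. As the $\mathcal{PT}$-symmetric Rabi model [5], it has been treated by perturbation theory [6], by special-function solutions [7], and by an approximate similarity transformation [8]. In Ref. [8], numerical results and a level-crossing picture indicate one additional unstable window beyond each odd resonance. To our knowledge, these works prove neither that the boundaries are monotone nor how many transitions occur at a given frequency ratio. Monotonicity is not automatic: in the Adler equation with modulated frequency, the boundaries oscillate and the tongues pinch repeatedly [9].

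Here we settle both questions without a small parameter. We also find the critical exponent and the limit law at $(0,1)$, and we show that the conjecture of Ref. [1] fails. We then include interactions between elements, which Ref. [1] left open.

Section 2 sets up the linear problem and collects the known facts. Section 3 states the results, Section 4 proves them, and Section 5 concludes.

## 2. Formulation and Methodology

Each element obeys
$$
\frac{d\alpha}{dt}=\lambda(t)\sin2(\alpha-\omega_2t),\qquad\lambda(t)=\cos\omega_1t,\qquad\omega_1,\omega_2>0.\tag{1}
$$
The initial orientations have a probability distribution $f$, which may consist of $N$ point masses. The *isotropic ensemble* is the uniform distribution. The aggregation degree of Ref. [1] is $I(t)=|\int e^{2i\alpha(t)}df|^2$. *Complete aggregation* means $I(t)\to1$, and $\langle I\rangle$ denotes the infinite-time average.

We use the variables
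$$
\tau=\omega_1t,\quad a=\frac1{\omega_1},\quad k=\frac{\omega_2}{\omega_1},\quad q=a\cos\tau,\quad\theta=\frac{3\pi}4+\omega_2t-\alpha .
$$
A field strength $\epsilon$ in Eq. (1) would only replace $a$ by $\epsilon/\omega_1$, so we call $a$ the amplitude. With a prime for $d/d\tau$, Eq. (1) becomes $\theta'=k+q\cos2\theta$. This is the equation for the argument of $w=z+iy=re^{i\theta}$ in the real-linear system
$$
w'=i(kw+q\bar w),\qquad\text{that is,}\qquad y'=(k+q)z,\quad z'=-(k-q)y.\tag{2}
$$
After a constant change of basis, Eq. (2) is the Rabi model with Hamiltonian $k\sigma_z+ia\cos\tau\,\sigma_x$.

The propagator of Eq. (2) preserves area. It therefore has the form $\Phi(\tau)w=Aw+B\bar w$ with $|A|^2-|B|^2=1$. For two solutions with $r_1(0)=r_2(0)=1$, area preservation makes $r_1r_2\sin(\theta_1-\theta_2)$ constant. Hence
$$
1-I=2\iint\sin^2(\theta_1-\theta_2)\,df\,df=2\iint\frac{\sin^2(\theta_1(0)-\theta_2(0))}{r_1^2r_2^2}\,df\,df.\tag{3}
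$$
The variable $\zeta=e^{2i\theta}$ evolves by $\zeta\mapsto(A\zeta+B)/(\bar B\zeta+\bar A)$. For the isotropic ensemble its mean is $B/\bar A$, by the mean value property, and so
$$
1-I=|A|^{-2}.\tag{4}
$$

**Half-period map.** If $w(\tau)$ solves Eq. (2), so does $-iw(\tau+\pi)$. This defines a linear map $H$ of determinant one on the real two-dimensional solution space. With $M=\Phi(2\pi)$ and $\Delta=\frac12\operatorname{tr}H$, we have
$$
M=-H^2,\qquad D\equiv\tfrac12\operatorname{tr}M=1-2\Delta^2.\tag{5}
$$

The case $M=-\mathbf1$ never occurs [4]. We include a proof, which follows Ince's argument for the Mathieu equation [10], because its recurrence is needed later.

If $M=-\mathbf1$, then $H=\pm\mathbf1$. Every solution is then a series $\sum_{j\ge0}c_je^{im_j\tau}$ with $m_j=\pm(-1)^j(j+\frac12)$, and Eq. (2) reads
$$
2(m_j-k)c_j=a(\bar c_{j-1}+\bar c_{j+1}),\qquad c_{-1}\equiv c_0 .
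$$
Since $c_0$ determines the solution and the solution space is two-dimensional, both $c_0=1$ and $c_0=i$ occur. Write $c_j=u_j$ in the first case and $c_j=i(-1)^j\tilde u_j$ in the second. Both real sequences satisfy
$$
2(m_j-k)u_j=a(u_{j-1}+u_{j+1}),\qquad j\ge0,\tag{6}
$$
with $u_{-1}=u_0=1$ and $-\tilde u_{-1}=\tilde u_0=1$. Their Wronskian $u_j\tilde u_{j-1}-u_{j-1}\tilde u_j$ equals $-2$ for every $j$. This is impossible, because Fourier coefficients tend to zero.

**Aggregation criterion.** If $|\Delta|<1$, then $\Phi$ is bounded and quasi-periodic, and Eq. (3) excludes complete aggregation whenever $I(0)<1$. If $|\Delta|>1$, then $r$ grows exponentially for all initial orientations but one. If $|\Delta|=1$, then $M$ is a nontrivial Jordan block and the growth is linear.

Thus the isotropic ensemble aggregates completely exactly when $|\Delta|\ge1$. The same holds for any ensemble with $I(0)<1$ that has no mass on the exceptional orientation. The growth rate of $\Phi$ per unit time $t$ is
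$$
\mu=\frac{\omega_1}{\pi}\operatorname{arccosh}\max(1,|\Delta|).\tag{7}
$$

**Tongues.** The function $p=y+z$ satisfies $p'=qp-k(y-z)$ and the Whittaker–Hill equation
$$
-p''+(a^2\cos^2\tau-a\sin\tau)p=Ep,\qquad E=k^2.\tag{8}
$$
For $k>0$, its monodromy is conjugate to $M$. The oscillation theorem for Hill's equation [10] gives the following facts.

- The set $\{D\le-1\}$ is the union of disjoint intervals $[E_n^-,E_n^+]$, $n=1,3,5,\dots$. Their endpoints are the antiperiodic eigenvalues in increasing order.
- Unless $M=-\mathbf1$, the endpoints are distinct simple eigenvalues, and $\partial D/\partial E\ne0$ there.
- Between consecutive intervals, $D$ reaches at least $1$. By Eq. (5), $\Delta$ has a zero there.

The quadratic form of Eq. (8) is $\int(p'-qp)^2d\tau$. It vanishes only on multiples of $e^{a\sin\tau}$, which is not antiperiodic, so $E_n^\pm>0$. The aggregation region is therefore the union of the disjoint *tongues*
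$$
k_n^-(a)\le k\le k_n^+(a),\qquad k_n^\pm=\sqrt{E_n^\pm},\qquad n=1,3,5,\dots
$$
Their *edges* $k_n^\pm$ are real-analytic for $a>0$ and tend to $n/2$ as $a\to0$.

## 3. Results

Our main result gives the global shape of the tongues.

**Theorem 1.**

(a) *The edge $k_1^-(a)$ has negative derivative and falls from $1/2$ to $0$. Every other edge $k_n^\pm(a)$ rises from $n/2$ to $\infty$ and satisfies*
$$
0<\frac ak\frac{dk}{da}\le\frac{4k^2-1}{4k^2+1}.\tag{9}
$$

(b) *In the frequency plane, every edge is the graph of a bijection $\omega_1\mapsto\omega_2$ of $(0,\infty)$ with positive derivative. Hence each line $\omega_2=\mathrm{const}$ meets each tongue in exactly one interval. Along the edge $k_n^\pm$,*
$$
\omega_2^2/\omega_1\to n\pm1\qquad(\omega_1\to0).\tag{10}
$$

(c) *On the ray $\omega_2=k\omega_1$, the values of $\omega_1$ that give complete aggregation form*

- *a single interval $(0,\omega_{\rm cr}(k)]$ if $k<1/2$;*
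- *the whole half-line if $k=1/2$;*
- *exactly $\lceil k-1/2\rceil$ disjoint intervals if $k>1/2$. One of them is $(0,\omega_{\rm cr}(k)]$, and the others are compact and have positive length.*

The transition found in Ref. [1] at $k=1$ lies on the edge $k_1^+$. By Eq. (10), its continuation in $k$ satisfies
$$
(\omega_1,\omega_2)\simeq(2/k^2,\;2/k)\qquad(k\to\infty).
$$
It tends to the origin, contrary to the conjecture of Ref. [1]. Indeed, no edge ends at $(0,1)$.

For the Rabi model, part (c) says that raising the gain–loss amplitude at fixed $k>1/2$ produces exactly $2\lceil k-1/2\rceil-1$ transitions between unbroken and broken $\mathcal{PT}$ symmetry.

The second result identifies the power law noticed in Ref. [1]. Outside the tongues, define $\chi\in(0,\pi]$ by $\cos\chi=-D$. Let $g(\tau)$ be the value of $|\operatorname{Im}A|$ for the one-period map $M_\tau=\Phi(\tau+2\pi)\Phi(\tau)^{-1}$.

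**Theorem 2.** *Fix a point on any edge and any ensemble with $I(0)<1$. There are constants $C_1,C_2>0$ such that nearby non-aggregating parameters, at distance $\delta$ from the edge, satisfy*
$$
C_1\sqrt\delta\le1-\langle I\rangle\le C_2\sqrt\delta.\tag{11}
$$
*For the isotropic ensemble, at every non-aggregating parameter with $\chi/\pi$ irrational,*
$$
1-\langle I\rangle=\frac{\sin\chi}{\pi}\int_0^{2\pi}\frac{d\tau}{g(\tau)+g(0)}.\tag{12}
$$

By Theorem 1, horizontal lines, vertical lines and rays all cross the edges transversally. The exponent is therefore $1/2$ in each of these scans, for every $N\ge2$.

The third result describes the neighborhood of the saddle-node point. The line $\omega_2=1+\kappa\omega_1$ corresponds to $k=a+\kappa$.

**Theorem 3.** *As $a\to\infty$ with $k=a+\kappa$, uniformly for bounded $\kappa$,*
$$
\Delta=\sqrt{1+e^{-2\pi\kappa}}\,\sin\Theta+o(1),\qquad\Theta=2a+\kappa\ln(8a)-\arg\Gamma(\tfrac12+i\kappa).\tag{13}
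$$
*On this line, the fraction of the interval $0<\omega_1<\varepsilon$ that gives complete aggregation tends, as $\varepsilon\to0$, to*
$$
F(\kappa)=\frac2\pi\arctan e^{-\pi\kappa}.\tag{14}
$$

Thus infinitely many tongues pass close to $(0,1)$ on their way to the origin, and their limiting density depends only on the direction from that point. As $\kappa\to-\infty$, the channels between them occupy a fraction of only about $(2/\pi)e^{-\pi|\kappa|}$. This explains why a plot of finite resolution suggests contiguous wedges with a common apex. On the slice $\omega_2=1$ the limiting fraction is one half, and the plateaus of $\langle I\rangle$ are
$$
\frac\pi8+\frac{j\pi}2+o(1)\le\frac1{\omega_1}\le\frac{3\pi}8+\frac{j\pi}2+o(1)\qquad(j\to\infty).
$$

Finally, we add a mean-field interaction of Kuramoto type that respects the symmetry $\alpha\to\alpha+\pi$:
$$
\frac{d\alpha}{dt}=\lambda(t)\sin2(\alpha-\omega_2t)+\frac K2\int\sin2(\tilde\alpha-\alpha)\,df.\tag{15}
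$$
Here $\tilde\alpha(t)$ runs over the ensemble. The coupling is attractive for $K>0$ and repulsive for $K<0$.

**Theorem 4.** *Let the isotropic ensemble evolve by Eq. (15), and let $\mu$ be given by Eq. (7).*

(a) *If $0<|K|\le2\mu$, it aggregates completely.*

(b) *If $K<-2\mu$, then $I(t)$ converges exponentially to a periodic function whose maximum is less than one.*

(c) *If $K>2\mu$, it aggregates completely unless it returns exactly to isotropy at time $T=2\pi/\omega_1$. The parameters $(\omega_1,\omega_2,K)$ with such a return form a set of measure zero.*

Apart from a null set, complete aggregation thus occurs if and only if $K>-2\mu$.

## 4. Discussion

### 4.1 Analytical Study of the Tongue Edges

We prove Theorem 1. The key step combines the Hellmann–Feynman formula with the relation $q''=-q$. A differential identity for the eigenvalues of another Dirac system with trigonometric coefficients, the Chandrasekhar–Page equation, was found in Ref. [11].

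#### 4.1.1 The slope identity

Let $k(a)$ be an edge and $w$ its antiperiodic solution. Integrals below run over one period, and we normalize $\int|w|^2=1$. Equation (2) is the eigenvalue problem
$$
-iw'-a\cos\tau\,\bar w=kw,
$$
which is symmetric for the inner product $\operatorname{Re}\int\bar w_1w_2$. The eigenvalue is simple, so we may differentiate in $a$ and pair the result with $w$. Writing $w^2=U+iV$, we obtain
$$
a\frac{dk}{da}=-\int qU.\tag{16}
$$

Equation (2) gives $(w^2)'=2i(kw^2+q|w|^2)$, that is, $U'=-2kV$ and $V'=2kU+2q|w|^2$. Hence
$$
U''+4k^2U=-4kq|w|^2 .
$$
Multiply by $q$ and integrate by parts twice. Since $U$ is periodic and $q''=-q$, we find
$$
(4k^2-1)\int qU=-4k\int q^2|w|^2 .
$$
With Eq. (16), this is the slope identity
$$
\boxed{\;(4k^2-1)\,a\frac{dk}{da}=4k\int q^2|w|^2>0.\;}\tag{17}
$$
In particular, no edge meets $k=1/2$ at any $a>0$. Edges above this value increase, and edges below it decrease.

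To bound the slope, we use $|w'|^2=(k^2+q^2)|w|^2+2kqU$. Equations (16) and (17) give
$$
\int|w'|^2=k^2+\Bigl(\frac{4k^2-1}{4k}-2k\Bigr)a\frac{dk}{da}=k^2-\frac{4k^2+1}{4k}\,a\frac{dk}{da}.
$$
An antiperiodic function contains only half-integer frequencies, so $\int|w'|^2\ge1/4$. Every edge therefore satisfies
$$
\frac ak\frac{dk}{da}\le\frac{4k^2-1}{4k^2+1}<1.\tag{18}
$$

#### 4.1.2 Ends of the edges and number of windows

For large $a$, we apply the harmonic approximation [12] to Eq. (8). The potential has wells at $\tau=\pi/2$ and $3\pi/2$. Take a smooth quadratic partition of unity that cuts off at distances of order $a^{-2/5}$ from them. The error in the IMS localization formula is $O(a^{4/5})$.

Within the two cutoffs, the potential is $a^2s^2\mp a+O(a^{2/5})$, where $s$ is the distance to the well. On the remaining piece it is at least a positive constant times $a^{6/5}$. The two harmonic oscillators have levels $0,2a,4a,\dots$ and $2a,4a,\dots$.

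By the min–max principle, each antiperiodic eigenvalue is at least the corresponding member of the combined list, up to $o(a)$. Cut-off Hermite functions give the matching upper bound. The boundary condition does not affect the two local problems, because the localized functions vanish near $\tau=0$. Thus $E_1^-/a,\ E_1^+/a,\ E_3^-/a,\dots$ tend to $0,2,2,4,4,\dots$, which means
$$
k_n^\pm(a)^2/a\to n\pm1 .
$$
This is Eq. (10), since $k^2/a=\omega_2^2/\omega_1$.

Every edge other than $k_1^-$ is therefore unbounded. Since it cannot meet $1/2$, it lies above $1/2$ for all $a>0$. Equations (17) and (18) then give Eq. (9).

For $k_1^-$, the trial function $p=\cos(\tau/2-\pi/4)$ gives $E_1^-\le\frac14-\frac a2+\frac{a^2}2$. Hence $k_1^-<1/2$ for $a<1$, and therefore for all $a>0$. By Eq. (17) this edge decreases. For $a\ge1$, Eq. (18) then bounds $d\ln k/d\ln a$ above by a negative constant, so $k_1^-\to0$. This proves (a).

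Along an edge, $\omega_2=\omega_1k(1/\omega_1)$. Equation (18) gives
$$
\frac{d\omega_2}{d\omega_1}=k-a\frac{dk}{da}>0 .
$$
Moreover, $\omega_2\to0$ as $\omega_1\to0$ by Eq. (10), and $\omega_2/\omega_1\to n/2$ as $\omega_1\to\infty$. This proves (b).

For (c), fix $k$ and increase $a$. By (a), the intervals $[k_1^-(a),k_1^+(a)]$ expand strictly from the point $1/2$ and exhaust $(0,\infty)$. The value $k=1/2$ belongs to all of them. Any other $k$ enters once and never leaves.

For $n\ge3$, both edges increase from $n/2$ to infinity. If $k\le n/2$, the ray misses this tongue. If $k>n/2$, it enters once through $k_n^+$ and leaves once, at a larger $a$, through $k_n^-$. For $k>1/2$, the number of odd $n<2k$ is $\lceil k-1/2\rceil$. This completes the proof of Theorem 1. ∎

#### 4.1.3 The cases $\omega_1=2\omega_2$ and $\omega_1=\omega_2$

For $\omega_1=2\omega_2$, Theorem 1(c) extends the high-frequency result of Ref. [1] to all frequencies.

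For $\omega_1=\omega_2$, there is exactly one transition. To locate it, take $k=1$, $m_j=(-1)^j(j+\frac12)$ and $u_{-1}=-u_0$ in Eq. (6). The coefficients $2(m_j-k)$ are $-1,-5,3,-9,7,\dots$. The condition for a decaying solution is
$$
1-a=\cfrac{a^2}{5+\cfrac{a^2}{3+\cfrac{a^2}{9+\cfrac{a^2}{7+\cdots}}}}.
$$
This equation has a root in $(0,1)$. Any positive root yields an antiperiodic solution, so the root is unique and equals $1/\omega_{\rm cr}(1)$. Cutting the fraction after the denominator $9$ and solving by hand gives $a\approx0.859$. Thus $\omega_{\rm cr}\approx1.164$, in agreement with Ref. [1].

### 4.2 Analysis of the Aggregation Degree

We prove Theorem 2. Since $\partial D/\partial k\ne0$ on an edge, $1+D$ is comparable to $\delta$, and $\chi$ is comparable to $\sqrt\delta$. By Eq. (3), $1-I$ changes by at most a bounded factor during one period. It therefore suffices to show that its mean over the times $\tau=2\pi j$ is comparable to $\chi$.

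At these times the orientations evolve by the powers of $G=-M$. This matrix has trace $2\cos\chi$, and at the edge it becomes a Jordan block $G_0\ne\mathbf1$. Below, $c$ and $C$ are positive constants that are uniform near the chosen edge point.

*Lower bound.* The Cayley–Hamilton theorem gives
$$
G^j=\cos(j\chi)\,\mathbf1+\frac{\sin j\chi}{\sin\chi}\,(G-\cos\chi\,\mathbf1).
$$
Among any $\lceil\pi/\chi\rceil$ consecutive integers, at least one has $|\sin j\chi|\le\sin\chi$. For that integer $\|G^j\|\le C$, and Eq. (3) gives $1-I\ge C^{-4}(1-I(0))$. The mean of $1-I$ is thus at least $c\chi$.

*Upper bound.* Since $G$ has no real eigenvector, it turns every unit vector $e=e^{i\theta}$ in the same sense, through an angle $\varphi(\theta)\in(0,\pi)$. It is conjugate to a rotation by $\pm\chi$, so the mean of $\varphi$ along every orbit is $\chi$.

We have $|Ge|\sin\varphi=|\det(e,Ge)|$, and the right side is a positive definite quadratic form in $e$. Its larger eigenvalue stays away from zero, because $\det(e,G_0e)$ does not vanish identically. Hence $\varphi(\theta)\ge c\sin^2(\theta-\theta_*)$, where $\theta_*$ is the direction belonging to the smaller eigenvalue.

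Now insert $\sin^2(\theta_1-\theta_2)\le2\sin^2(\theta_1-\theta_*)+2\sin^2(\theta_2-\theta_*)$ into Eq. (3). This gives $1-I\le(8/c)\int\varphi\,df$, whose mean is $8\chi/c$. Equation (11) follows.

*Exact formula.* By Floquet's theorem, $\Phi(\tau)=\mathcal P(\tau)e^{i\nu\tau}\mathcal P(0)^{-1}$ with $\cos2\pi\nu=D$. The map $\mathcal P(\tau)w=Pw+S\bar w$ is periodic and has $|P|^2-|S|^2=1$. With a subscript $0$ for values at $\tau=0$,
$$
A=P\bar P_0e^{i\nu\tau}-S\bar S_0e^{-i\nu\tau}.
$$
If $\chi/\pi$ is irrational, so is $\nu$. The relative phase of the two terms is then equidistributed along $\tau+2\pi j$. The mean of $|A|^{-2}$ over $j$ is therefore
$$
\frac1{|PP_0|^2-|SS_0|^2}=\frac2{(|P|^2+|S|^2)+(|P_0|^2+|S_0|^2)}.
$$
For $M_\tau=\mathcal P(\tau)e^{2\pi i\nu}\mathcal P(\tau)^{-1}$, the same multiplication gives $g(\tau)=(|P|^2+|S|^2)\sin\chi$. Using Eq. (4) and averaging over $\tau$ yields Eq. (12). ∎

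### 4.3 Analysis near the Saddle-Node Point

We prove Theorem 3 by matching Weber functions to adiabatic solutions. This is the method developed for Hill's equation near a potential maximum [13,14], and the density of stable parameters for that equation is studied in Ref. [15]. We apply the method directly to the first-order system (2).

*Reduction to a quarter period.* Let $w_-$ and $w_+$ be nonzero solutions that are real and purely imaginary, respectively, at $\tau=0$. The symmetry $w(\tau)\to\bar w(-\tau)$ gives $w_\pm(-\tau)=\mp\bar w_\pm(\tau)$.

Write the propagator from $-\pi/2$ to $\pi/2$ as $w\mapsto A_*w+B_*\bar w$. The values at $\pi/2$ then satisfy
$$
w_-=A_*\bar w_-+B_*w_-,\qquad w_+=-A_*\bar w_+-B_*w_+ .
$$
Computing the trace of $H$ at the base point $-\pi/2$ gives $\Delta=\operatorname{Re}(-iA_*)$. Eliminating $B_*$, we obtain
$$
\Delta=-\frac{\operatorname{Re}(w_-w_+)}{\operatorname{Im}(\bar w_-w_+)}\bigg|_{\tau=\pi/2}.\tag{19}
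$$

We split $[0,\pi/2]$ at $\tau_0=X/\sqrt a$, where $X$ is large and fixed. Below, $o(1)$ refers to $a\to\infty$ at fixed $X$. The constants in the $O$ terms are independent of $X$, of $a$, and of $\kappa$ in a bounded set.

*Inner interval.* Put $x=\sqrt a\,\tau$, $y=(4a)^{1/4}Y$ and $z=(4a)^{-1/4}Y_1$. Equation (2) becomes
$$
\frac{dY}{dx}=\frac{k+q}{2a}Y_1,\qquad\frac{dY_1}{dx}=-2(k-q)Y .
$$
On $[0,X]$, this system converges uniformly to Weber's equation $Y_{xx}+(x^2+2\kappa)Y=0$, with $Y_1=Y_x$.

In terms of the parabolic cylinder function $W$, Weber's equation has the even and odd solutions $Y_\pm=2^{-1/4}[W(-\kappa,-\sqrt2x)\pm W(-\kappa,\sqrt2x)]$. Their standard expansions for $x\to+\infty$ [16] are
$$
Y_\pm=x^{-1/2}\bigl[h^{-1/2}\sin\psi\pm h^{1/2}\cos\psi+O(x^{-2})\bigr],
$$
$$
\frac{dY_\pm}{dx}=x^{1/2}\bigl[h^{-1/2}\cos\psi\mp h^{1/2}\sin\psi+O(x^{-2})\bigr],
$$
where
$$
h=\sqrt{1+e^{-2\pi\kappa}}-e^{-\pi\kappa},\qquad\psi(x)=\frac{x^2}2+\kappa\ln(\sqrt2x)+\frac\pi4-\frac12\arg\Gamma(\tfrac12+i\kappa).
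$$
We normalize $w_\pm$ by the initial values of $Y_\pm$.

For $\tau\ge\tau_0$, define
$$
\eta=\Bigl(\frac{k+q}{k-q}\Bigr)^{1/4},\qquad\xi=\eta z+\frac{iy}\eta .
$$
Note that $\xi=w$ at $\tau=\pi/2$. At $\tau_0$ we have $\eta^4/(4a)\to(X^2+2\kappa)^{-1}$, so the expansions above give
$$
\xi_\pm(\tau_0)=e^{i\psi(X)}(h^{-1/2}\pm ih^{1/2})+O(X^{-2})+o(1).\tag{20}
$$

*Outer interval.* Equation (2) becomes
$$
\xi'=i\Omega\xi+\beta\bar\xi,\qquad\Omega^2=k^2-q^2=a^2\sin^2\tau+2a\kappa+\kappa^2,\qquad\beta=\frac{kq'}{2\Omega^2}.
$$
On $[\tau_0,\pi/2]$, the frequency $\Omega$ is comparable to $a\tau$, and $\Omega'=O(a)$. Set $\gamma=\beta/(2i\Omega)$ and $\tilde\xi=\xi+\gamma\bar\xi$. Then
$$
\tilde\xi'=i\Omega\tilde\xi+\gamma'\bar\xi+\gamma\beta\xi,\qquad\gamma=O(a^{-1}\tau^{-2}),\qquad|\gamma'|+|\gamma\beta|=O(a^{-1}\tau^{-3}).
$$
Both $\sup|\gamma|$ and $\int_{\tau_0}^{\pi/2}a^{-1}\tau^{-3}d\tau$ are $O(X^{-2})$. Gronwall's inequality therefore gives
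$$
w_\pm(\pi/2)=\xi_\pm(\tau_0)\exp\Bigl(i\int_{\tau_0}^{\pi/2}\Omega\,d\tau\Bigr)+O(X^{-2}).\tag{21}
$$
Expanding the square root gives $\Omega=a\sin\tau+\kappa/\sin\tau+O(a^{-1}\tau^{-3})$. Hence
$$
\int_{\tau_0}^{\pi/2}\Omega\,d\tau=a-\frac{X^2}2+\kappa\ln\frac{2\sqrt a}X+O(X^{-2})+o(1).\tag{22}
$$

*Matching.* In the sum of $\psi(X)$ and Eq. (22), the explicit dependence on $X$ cancels and leaves $\Theta/2+\pi/4$. We insert Eq. (20) into Eq. (21), let $a\to\infty$, and then let $X\to\infty$. The result is
$$
w_\pm(\pi/2)=e^{i(\Theta/2+\pi/4)}(h^{-1/2}\pm ih^{1/2})+o(1).
$$
Equation (19) now gives $\Delta=\frac12(h+h^{-1})\sin\Theta+o(1)$, which is Eq. (13).

*Aggregating fraction.* Since $d\Theta/da=2+\kappa/a$, an integration by parts shows that, for every integer $m\ne0$,
$$
\frac1\varepsilon\int_0^\varepsilon e^{im\Theta}d\omega_1=\frac1\varepsilon\int_{1/\varepsilon}^\infty e^{im\Theta}\frac{da}{a^2}=O(\varepsilon).
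$$
Thus $\Theta$ becomes uniformly distributed modulo $2\pi$. The limiting law of $\sin\Theta$ has no atoms, so the error term in Eq. (13) does not affect the limiting fraction. Without that term, $|\Delta|\ge1$ is equivalent to $|\tan\Theta|\ge e^{\pi\kappa}$, which has probability $F(\kappa)$. ∎

The plateau positions stated in Section 3 follow by setting $\kappa=0$. No further short plateaus can occur near their ends, because consecutive plateaus are separated by a zero of $\Delta$.

### 4.4 Extension to Interacting Elements

We prove Theorem 4 using the Möbius reduction of identical phase oscillators [17,18] and its hyperbolic geometry [19]. For forcing by common white noise, the persistence of synchrony under weak repulsion was shown in Ref. [20].

Let $Z=\int\zeta\,df$, so that $I=|Z|^2$. With a dot for $d/dt$, Eq. (15) reads
$$
\dot\zeta=2i\omega_2\zeta+i\lambda(1+\zeta^2)+\tfrac K2(Z-\bar Z\zeta^2).
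$$
Its flow consists of Möbius automorphisms of the unit disc. For the isotropic ensemble, the mean value property identifies $Z(t)$ with the image of $0$. Hence
$$
\dot Z=2i\omega_2Z+i\lambda(1+Z^2)+\tfrac K2Z(1-|Z|^2),\qquad Z(0)=0,\tag{23}
$$
and consequently
$$
\frac d{dt}\ln(1-|Z|^2)=-2\lambda\operatorname{Im}Z-K|Z|^2.\tag{24}
$$
We use the hyperbolic metric $2|dZ|/(1-|Z|^2)$, with distance $d$.

**Case (a): $0<|K|\le2\mu$.** Let $Z_0(t)$ be the solution of Eq. (23) for $K=0$. Since $|Z_0|=|B/A|$,
$$
d(0,Z_0)=2\ln(|A|+|B|)=2\ln\|\Phi\|\ge2\mu t-C .
$$
The uncoupled flow is an isometry, and the coupling term has hyperbolic speed $|K||Z|$. Pulling $Z(t)$ back by the uncoupled flow therefore shows that $d(Z,Z_0)\le|K|\int_0^t|Z|\,dt$. By the triangle inequality and $2\mu\ge|K|$,
$$
d(0,Z(t))\ge|K|\int_0^t(1-|Z|)\,dt-C .
$$
If the integral diverges, then $|Z|\to1$. If it converges, then again $|Z|\to1$, because $1-|Z|$ is nonnegative and uniformly Lipschitz in time.

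**Case (b): $K<-2\mu$.** We first show that orbits stay away from the unit circle. Choose a multiple $L$ of $T$ with $2\ln\|\Phi(\omega_1L)\|<|K|L$.

On the unit circle, Eq. (23) is the uncoupled equation for $e^{2i\theta}$, and $2\lambda\operatorname{Im}Z=d(\ln r^2)/dt$. The integral over $[0,L]$ of the right side of Eq. (24) is therefore positive for every initial point on the circle. By continuity, it is positive for all initial points in a collar inside the circle.

In this collar, $1-|Z|^2$ increases over a time $L$. Elsewhere it changes by at most a bounded factor. Thus the forward orbits of any compact subset of the open disc remain in a compact subset.

Next, let $v$ solve the linearization of Eq. (23). Using Eq. (24), we find
$$
\frac d{dt}\ln\frac{|v|}{1-|Z|^2}=\frac K2\Bigl[1-\operatorname{Re}\frac{Z^2\bar v}{v}\Bigr]\le\frac K2(1-|Z|^2).
$$
The hyperbolic length of every compact smooth arc therefore decays exponentially under the flow. Applied to an arc from $Z(0)$ to $Z(T)$, this shows that $Z(jT)$ converges geometrically to a fixed point of the period map inside the disc. The same estimate shows that the resulting periodic orbit attracts every compact subset of the disc uniformly.

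**Case (c): $K>2\mu$.** The substitution $Z(t)\to\bar Z(-t)$ reverses the sign of $K$ in Eq. (23). By case (b), there is a periodic orbit $Z_*$ that attracts compact sets uniformly in backward time.

Suppose that $|Z(t)|$ does not tend to one. By Eq. (24), $Z(jT)$ then lies in a fixed compact subset of the disc for infinitely many $j$. Flowing back over the times $jT$ gives $Z(0)=Z_*(0)$. Hence $Z(T)=0$. The Möbius map at time $T$ is then a rotation, so the ensemble is isotropic again.

Finally, $Z(T)$ is real-analytic in $(\omega_1,\omega_2,K)$ on the connected domain $(0,\infty)^2\times\mathbb R$. By case (a) it does not vanish identically, so its zero set has measure zero. ∎

## 5. Conclusion

We have determined the geometry of the aggregation diagram of Eq. (1) at all frequencies. The slope identity (17) makes every tongue edge monotone and fixes the number of transitions on every ray. The same statements hold for the gap edges of the Dirac operator with cosine potential and for the phase boundaries of the $\mathcal{PT}$-symmetric Rabi model.

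All tongues end at the origin, and the fan seen at the saddle-node point is governed by the density law (14). At every edge, the mean aggregation degree departs from one with exponent $1/2$. Mean-field repulsion trims the tongues to the region $2\mu\ge|K|$, whereas attraction gives complete aggregation for almost all parameters.

The slope identity relies on the modulation being sinusoidal, and Theorem 4 is proved only for the isotropic continuum. Other waveforms, finite interacting ensembles and rotational diffusion remain to be studied.
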